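\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Semi-extraspecial and ultraspecial groups]{Semi-extraspecial $p$-groups
need not be quotients of ultraspecial groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $p$ be any prime. We show that there are semi-extraspecial $p$-groups which
are not quotients of any ultraspecial group. If $n=5$ or $n\geq 7$ then, apart
from finitely many pairs $(p,n)$, there is such a group with $2n$ generators.
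The proof also yields, over every finite field, maximal spaces of invertible
$N\times N$ matrices of dimension $O(N^{4/5})$.
\end{abstract}

\maketitle

\section*{Introduction}
Let $G$ be a nonabelian finite $p$-group. Following
Beisiegel~\cite{Beisiegel}, one calls $G$ semi-extraspecial if $G/K$ is
extraspecial for each maximal subgroup $K$ of the centre. Such a group has
$|G:G'|=p^{2n}$ and $|G'|=p^m$ with $m\leq n$, and it is called ultraspecial if
$m=n$. Every nonabelian quotient of an ultraspecial group is semi-extraspecial,
and the question is whether all semi-extraspecial groups arise in this way.
Lewis and Maglione~\cite{LewisMaglione} point out that the constructions known
before their work give only quotients of (possibly twisted) semifield groups,
which are ultraspecial, and central products of these. They raise the
possibility of groups that are quotients of no semifield group.

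Theorem~\ref{theorem:main} shows that the answer is no for every prime. We
obtain semi-extraspecial groups with $m<n$ which are not proper quotients of any
semi-extraspecial group at all. For $p\geq 149$ there is an explicit one of
order~$p^{12}$. For arbitrary~$p$ there are at least $p^{m^2n-4n^2}$ isoclinism
classes of them whenever $44n^{4/5}\leq m\leq n/2$.

The problem is one of extending spaces of nondegenerate bilinear forms, and in
this guise it has been studied elsewhere. For arbitrary forms it asks which
additive partial spreads extend to semifield spreads: see Jha and
Johnson~\cite{JhaJohnson}. For symmetric forms in odd characteristic, \"Ozbudak
and Pott~\cite{OzbudakPott} gave examples that do not extend. For alternating
forms the closest result is due to Wu~\cite{Wu}, who recently found, with a
computer-checked proof, a quadratic bent map with four output bits to which no
further coordinate can be added. By Lemma~\ref{lemma:groups} this gives an
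example for $p=2$ with $m=4$. We know of no earlier example for odd~$p$. Our
argument treats all three kinds of form over every finite field, and
Corollary~\ref{coroll:spreads} records the consequences for partial spreads and
perfect nonlinear maps.

All vector spaces are finite, $\Ann$ denotes the annihilator of a subspace in the
dual space, and $\Tr$ is the trace to the ground field~$\F_q$. For background on
semi-extraspecial groups see Lewis' survey~\cite{Lewis:survey}.

\section{Semi-extraspecial $p$-groups}
Let $V$ be an $\F_q$-vector space of dimension $N>0$. We identify a bilinear
form $M$ on~$V$ with the linear map $V\rightarrow V^*$, $x\mapsto M(x,-)$. Three
types of form will be considered: general, symmetric and alternating. A vector
space $W$ of forms of one type is \emph{nonsingular} if its nonzero members are
all nondegenerate. It is \emph{maximal} if, in addition, it lies in no larger
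nonsingular space of that type. So a nonsingular space $W$ fails to be maximal
precisely when there is a form $B$ of the given type such that $B+w$ is
nondegenerate for all $w\in W$.

If $G$ is semi-extraspecial then $G'=Z(G)=\Phi(G)$, and both $V=G/G'$ and $G'$
are elementary abelian~\cite{Beisiegel}. Each nonzero $\lambda\in\Hom(G',\F_p)$
gives a nondegenerate alternating form $\lambda([x,y])$ on~$V$. Thus $G$
determines a nonsingular space $W(G)$ of alternating forms, with $N=2n$ and
$\dim W(G)=m$. Isoclinic groups have spaces which differ by a change of basis
of~$V$.

\begin{lemma}
\label{lemma:groups}
Every nonzero nonsingular space of alternating forms over $\F_p$ is $W(G)$ for
some semi-extraspecial group~$G$. Moreover, $G$ is a proper quotient of a
semi-extraspecial group if and only if $W(G)$ is not maximal.
\end{lemma}

\begin{proof}
Consider a central extension of $V$ by an elementary abelian group $Z\neq 1$ in
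which $\lambda([x,y])$ is nondegenerate for all nonzero
$\lambda\in\Hom(Z,\F_p)$. Its centre and derived subgroup both equal~$Z$, and it
is semi-extraspecial. Given~$W$, evaluation is an alternating map
$V\times V\rightarrow W^*$. Write this as $\beta(x,y)-\beta(y,x)$ with $\beta$
bilinear, and take the extension of $V$ by $W^*$ with cocycle~$\beta$.

Suppose that $G=H/K$ with $H$ semi-extraspecial and $K\neq 1$. If some $h\in K$
lies outside~$H'$, then no nonzero $\lambda$ vanishes on $[h,H]$. So
$[h,H]=H'$ and $G$ is abelian, which is absurd. Hence $K\leq H'$, and $W(G)$ is
the proper subspace of $W(H)$ given by those $\lambda$ that vanish on~$K$.

Conversely, if $W(G)\oplus\langle B\rangle$ is nonsingular, take an extraspecial
group with commutator form~$B$ and form its fibre product with $G$ over~$V$.
This is semi-extraspecial, and has $G$ as a proper quotient.
\end{proof}

\section{Pencils of forms}
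Over a large field two forms already suffice. We use block diagonal spaces, as
in~\cite{JhaJohnson}. The idea of counting rational points on the determinantal
variety is familiar from Menichetti's work on semifields~\cite{Menichetti}. We
need the following form of Weil's bound~\cite{AubryPerret}: an absolutely
irreducible projective plane curve of degree~$r$ over~$\F_q$ has at least
$q+1-(r-1)(r-2)\sqrt q$ rational points.

\begin{proposition}
\label{prop:pencil}
Suppose that $n=5$ or $n\geq 7$, and that $q\geq(n-1)^2(n-2)^2$. Then there are
two-dimensional maximal spaces of general and of symmetric type with $N=n$, and
of alternating type with $N=2n$.
\end{proposition}

\begin{proof}
Choose a squarefree monic $f\in\F_q[t]$ of degree~$n$ which has one irreducible
factor~$g$ of degree two, and whose other irreducible factors have odd degree at
least three. The degrees $2,n-2$ will do for odd~$n$, and $2,3,n-5$ for
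even~$n$. Set $R=\F_q[t]/(f)$. For $r\in R$ let $M_r$ be the form $\Tr(ruv)$
on~$R$, or in the alternating case the form $\Tr(r(u_1v_2-u_2v_1))$ on~$R^2$. Let
$W$ consist of the $M_{x-yt}$ with $x,y\in\F_q$. The determinant of $M_{x-yt}$,
or in the alternating case its Pfaffian, is a nonzero constant times
$y^nf(x/y)$. So $W$ is nonsingular.

Suppose that $W\oplus\langle B\rangle$ is nonsingular too. Then the determinant
or Pfaffian of $M_{x-yt}+zB$ defines a plane curve of degree~$n$ with no rational
point. Let $\Psi$ be the $\F_q$-irreducible factor of this polynomial for which
$\Psi(x,y,0)$ is divisible by $y^2g(x/y)$. Over the algebraic closure the curve
$\Psi=0$ has $e$ components, say, which the Frobenius map permutes cyclically.
As $\Psi(x,y,0)$ is squarefree, each of its zeros lies on exactly one component.
So $e$ divides the degree of every irreducible factor of $\Psi(x,y,0)$, and in
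particular $e\leq 2$.

If $e=1$ then Weil's bound provides a rational point. If $e=2$ then
$\Psi(x,y,0)$ has no factor of odd degree, so $\Psi$ has degree two. It defines a
pair of conjugate lines, and these meet in a rational point. Either way we have
a contradiction.
\end{proof}

\section{Triangular spaces}
\label{section:triangular}
From now on $q$ is arbitrary. Fix one of the three types, and set $\eps=0,1,-1$
in the general, symmetric and alternating cases respectively. We assume that
\begin{equation}
\label{eq:range}
m\geq 25N^{4/5}\qquad\text{and}\qquad
N\geq\begin{cases}
2m & \text{in the general case,}\\
3m & \text{in the symmetric case,}\\
4m & \text{in the alternating case,}
\end{cases}
\end{equation}
with $N$ even in the last case. This forces $m>10^8$, a fact which we use in
estimates without further comment.

Let $A=\F_{q^m}$. Write $V=V_1\oplus V_2$ with $V_1=A$ in the general case, and
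$V=V_1\oplus V_2\oplus V_3$ with $V_1=V_3=A$ in the other two. By
\eqref{eq:range} there is a linear map $a\mapsto D(a)$ from $A$ to the forms of
our type on~$V_2$ such that $D(a)$ is nondegenerate for all $a\neq 0$. Indeed, one
can use the trace forms of the previous section, with $R$ a field of degree at
least~$m$. Define a subspace $V'$ and forms $W_0(a)$ as follows.
\begin{itemize}
\item In the general case $V'=V_2$, and
\[
W_0(a)(x,y)=\Tr(ax_1y_1)+D(a)(x_2,y_2).
\]
\item Otherwise $V'=V_1\oplus V_2$, and
\[
W_0(a)(x,y)=\Tr\bigl(a(x_1y_3+\eps x_3y_1)\bigr)+D(a)(x_2,y_2).
\]
\end{itemize}
Set $E=\Ann(V')$ and $F=\Ann(V_1)$, so that $\dim E=m$ and $F$ is dual to
$V/V_1$. In each case
\begin{equation}
\label{eq:full}
\text{$a\mapsto W_0(a)v$ is an isomorphism $A\rightarrow E$ for every nonzero
$v\in V_1$.}
\end{equation}
For $\zeta\in E$ and $\omega\in F$ let $\zeta*\omega$ be the form given by
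\[
(\zeta*\omega)x=\omega(x)\,\zeta+\eps\,\zeta(x)\,\omega .
\]
It has the chosen type. Let $\cY$ be the span of all these forms, and note that
$Yv=0$ for all $Y\in\cY$ and $v\in V_1$. For $X\in\Hom(A,\cY)$ set
\[
W_X(a)=W_0(a)+X(a),\qquad W_X=\{W_X(a)\mid a\in A\}.
\]
Adding arbitrary entries on one side of a nonsingular diagonal is a standard
device: compare Lewis' twisted semifield groups~\cite{Lewis:abelian}.

\begin{lemma}
\label{lemma:nonsingular}
Each $W_X$ is a nonsingular space of dimension~$m$, and different maps $X$ give
different spaces.
\end{lemma}

\begin{proof}
Suppose that $W_X(a)x=0$ with $a\neq 0$. If $\eps\neq 0$ then restricting this
linear form to~$V_1$ shows that $x_3=0$, so $x\in V'$. In all cases therefore
$X(a)x$ lies in~$E$, and restricting to~$V_2$ shows that $x_2=0$. So $x\in V_1$,
and $x=0$ by~\eqref{eq:full}. The last claim holds because the restriction of
$W_X(a)$ to~$V_1$ determines~$a$ and does not depend on~$X$.
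\end{proof}

\noindent
Fix a form $B$ of our type, and write $M_a=B+W_X(a)$. Call $X$ \emph{admissible}
if $M_a$ is nondegenerate for every $a\in A$. There are at most $q^{N^2}$ choices
of~$B$, and the point of the next estimate is that it survives summation over
all of them.

\begin{proposition}
\label{prop:estimate}
For each $B$, the proportion of $X\in\Hom(A,\cY)$ which are admissible is at most
$q^{-m^{5/2}/1500}$.
\end{proposition}

\noindent
The proof is completed in Section~\ref{section:maximal}. If $Bv\in E$ for some
nonzero $v\in V_1$, then by~\eqref{eq:full} there is an $a$ with $M_av=0$, and no
$X$ is admissible. So we may assume that
\begin{equation}
\label{eq:transverse}
Bv\notin E\quad\text{for all nonzero $v\in V_1$.}
\end{equation}
Whenever $M_a$ is nondegenerate, define
\[
T_a\colon E\longrightarrow V/V_1,\qquad T_a\zeta=M_a^{-1}\zeta+V_1 .
\]
This map is injective. For if $M_av\in E$ with $v\in V_1$, then $Bv\in E$
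by~\eqref{eq:full}, and so $v=0$.

We shall use the parameters
\[
k=\lfloor m/2\rfloor,\qquad \kappa=\lfloor m/4\rfloor,\qquad
\rho=\lfloor m/10\rfloor,\qquad d=\lfloor\sqrt m/20\rfloor .
\]
Two injective linear maps $T,T'\colon E\rightarrow V/V_1$ are \emph{near} if
$T'-\lambda T$ has rank at most~$\rho$ for some $\lambda\in\F_q^{\times}$. An
admissible $X$ is \emph{clustered} if, for some $a\in A$, there are at least
$q^{\kappa}$ elements $a'\in A$ with $T_{a'}$ near~$T_a$.

\begin{lemma}
\label{lemma:near}
Fix $a\in A$ and an injective linear map $T\colon E\rightarrow V/V_1$. If $X(a)$
is uniformly distributed on~$\cY$, then the probability that $M_a$ is
nondegenerate and $T_a$ is near~$T$ is at most $q^{-m^2/11}$.
\end{lemma}

\begin{proof}
In this event $T_a$ agrees with some $\lambda T$ on a subspace $E_0$ of
codimension~$\rho$ in~$E$. There are at most $q^{1+\rho m}$ pairs $(\lambda,E_0)$.
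Fix one of them, lift $\lambda T$ to a linear map $S\colon E\rightarrow V$, and
set $V_0=SE_0$. Then $\dim V_0=m-\rho$ and $V_0\cap V_1=0$.

The subspace $U=M_aV_1$ of~$V^*$ does not depend on $X(a)$, and $U\cap E=0$ by
\eqref{eq:full} and~\eqref{eq:transverse}. Hence $\Ann(U)+V'=V$. Pick
$u_1,\ldots,u_m\in\Ann(U)$ whose images form a basis of $V/V'$, and let
$e_1,\ldots,e_m$ be the dual basis of~$E$. If $T_a=\lambda T$ on~$E_0$, then
$M_aS\zeta\in\zeta+U$ for all $\zeta\in E_0$, and so
\[
M_a(S\zeta,u_j)=\zeta(u_j)\qquad\text{for $\zeta\in E_0$ and $1\leq j\leq m$.}
\]
This prescribes the image of $X(a)$ under the linear map $\pi$ which sends
$Y\in\cY$ to the family of restrictions of the $Y(-,u_j)$ to~$V_0$.

To bound the rank of~$\pi$, set $s=\lfloor(m-\rho)/2\rfloor$ and let
$\omega_1,\ldots,\omega_s\in F$ vanish on $u_1,\ldots,u_s$. The form
$Y=\sum_{i\leq s}e_i*\omega_i$ satisfies $Y(-,u_j)=\omega_j$ for $j\leq s$. As
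$V_0\cap V_1=0$, the possible restrictions of each $\omega_j$ to $V_0$ make up a
space of dimension at least $m-\rho-s$. So $\pi$ has rank at least
$s(m-\rho-s)\geq m^2/5$. The probability in question is therefore at most
$q^{1+\rho m-m^2/5}\leq q^{-m^2/11}$.
\end{proof}

\begin{lemma}
\label{lemma:clustered}
The proportion of $X\in\Hom(A,\cY)$ which are admissible and clustered is at most
$q^{-m^{5/2}}$.
\end{lemma}

\begin{proof}
For such an $X$ there are an injective map $T$ and linearly independent elements
$a_1,\ldots,a_\kappa$ of~$A$ with every $T_{a_i}$ near~$T$. There are at most
$q^{mN+\kappa m}$ choices for $T$ and the~$a_i$. For each choice the $X(a_i)$ are
independent and uniformly distributed on~$\cY$. So by Lemma~\ref{lemma:near} the
proportion is at most $q^{mN+\kappa m-\kappa m^2/11}$. Now use $N\leq m^{5/4}$ and
$m/5\leq\kappa\leq m$.
\end{proof}

\section{Perturbation and maximality}
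\label{section:maximal}
It remains to deal with the admissible maps that are not clustered. We show that
each of these becomes inadmissible under nearly all perturbations in a suitable
family. We need Warning's theorem~\cite{Warning}: if some polynomials in $\nu$
variables over~$\F_q$ have a common zero in~$\F_q^{\nu}$, and their degrees sum
to at most~$\delta$, then they have at least $q^{\nu-\delta}$ common zeros there.

Fix a $k$-dimensional subspace $A_0$ of~$A$. For
$\zeta=(\zeta_1,\ldots,\zeta_d)\in E^d$ let $\cL_\zeta$ be the subspace of
$\Hom(A,\cY)$ consisting of the maps
\[
a\longmapsto\sum_{i=1}^d\zeta_i*\omega_i(a+A_0),\qquad
\omega_1,\ldots,\omega_d\in\Hom(A/A_0,F).
\]
Set $\theta=q^{-2d^2}$.

\begin{lemma}
\label{lemma:perturb}
Suppose that $X$ is admissible and not clustered. Then a proportion at least
$\theta/8$ of all $\zeta\in E^d$ have the following property: the proportion of
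admissible maps in the coset $X+\cL_\zeta$ is at most $q^{-dm^2/60}$.
\end{lemma}

\begin{proof}
Here $M_a$ and $T_a$ always refer to the given map~$X$. Let $\zeta$ be uniformly
distributed on~$E^d$, and write $x_{a,j}=M_a^{-1}\zeta_j$.

Call $a\in A$ \emph{isotropic} if $\zeta_i(x_{a,j})=0$ for all $i,j$. For
fixed~$a$ these are $d^2$ homogeneous quadratic equations in the coordinates
of~$\zeta$. By Warning's theorem they hold with probability at least~$\theta$.

Call an ordered pair $(a,a')$ \emph{dependent} if the $2d$ vectors $T_a\zeta_j$,
$T_{a'}\zeta_j$ are linearly dependent. If $T_{a'}$ is not near~$T_a$, this has
probability at most $q^{2d-\rho}$. To see this, fix $c,c'\in\F_q^d$, not both
zero, and consider the relation
\[
T_a\Bigl(\sum c_j\zeta_j\Bigr)+T_{a'}\Bigl(\sum c'_j\zeta_j\Bigr)=0 .
\]
If $c,c'$ are linearly independent, then the two sums are independent and
uniformly distributed on~$E$. As $T_a$ is injective, the relation has probability
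at most~$q^{-m}$. Otherwise the relation says that a uniformly distributed element
of~$E$ is killed by $\alpha T_a+\alpha'T_{a'}$ for some fixed
$(\alpha,\alpha')\neq(0,0)$, and this map has rank greater than~$\rho$.

For a coset $C$ of~$A_0$, let $I(C)$ be the number of isotropic elements of~$C$,
and $J(C)$ the number of dependent pairs in $C\times C$. Call $C$
\emph{effective} if
\begin{equation}
\label{eq:effective}
I(C)\geq\tfrac12\theta q^k\qquad\text{and}\qquad
J(C)\leq 8\theta^{-1}q^{2k+2d-\rho}.
\end{equation}
Since $I(C)\leq q^k$ has mean at least $\theta q^k$, the first condition holds
with probability at least $\theta/2$. Since $X$ is not clustered and
$\kappa+\rho\leq k$, the mean of $J(C)$ is at most
\[
q^{k+\kappa}+q^{2k+2d-\rho}\leq 2q^{2k+2d-\rho}.
\]
So the second condition fails with probability at most $\theta/4$. Hence each
coset is effective with probability at least $\theta/4$. It follows that, with
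probability at least $\theta/8$, a proportion at least $\theta/8$ of the cosets
are effective. We fix such a~$\zeta$, and show that it has the required property.

There are at least $q^{m-k-2d^2-3}\geq q^{m/3}$ effective cosets. So we can
choose effective cosets $C_1,\ldots,C_\ell$ which are linearly independent in
$A/A_0$, with $\ell\geq m/3$. As $J(C_1)<q^{2k}$, some pair is not dependent. So
the $\zeta_j$ are linearly independent, and for each~$a$ so are the
$T_a\zeta_j$.

Fix an effective coset $C$ and an index $i\leq d$. Say that $\omega\in F$
\emph{hits} an isotropic element $a\in C$ if
\[
\omega(x_{a,j})=-\delta_{ij}\qquad\text{for all $j\leq d$.}
\]
For uniformly distributed $\omega$ this has probability~$q^{-d}$, and the events
for $a$ and~$a'$ are independent unless $(a,a')$ is a dependent pair. So the
number of elements hit has mean $I(C)q^{-d}$ and variance at most $J(C)q^{-d}$.
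By Chebyshev's inequality and~\eqref{eq:effective}, the probability that $\omega$
hits no element is at most
\begin{equation}
\label{eq:miss}
\frac{q^dJ(C)}{I(C)^2}\leq 32\,q^{3d+6d^2-\rho}\leq q^{-m/20}.
\end{equation}

Now let $X'\in\cL_\zeta$ be given by $\omega_1,\ldots,\omega_d$, and suppose that
$\omega_i(C)$ hits $a\in C$. We claim that $X+X'$ is not admissible. The
$d\times d$ matrix with $(h,j)$-entry $\delta_{hj}+\omega_h(C)(x_{a,j})$ has zero
$i$th row, so it kills some nonzero vector~$c$. Setting $x=\sum_jc_jx_{a,j}$, we
have $\omega_h(C)(x)=-c_h$ for all~$h$, whence $x\neq 0$. Also $\zeta_h(x)=0$ for
all~$h$, because $a$ is isotropic. Therefore
\[
\bigl(M_a+X'(a)\bigr)x=\sum_hc_h\zeta_h+\sum_h\omega_h(C)(x)\,\zeta_h=0,
\]
as claimed.

If the $\omega_i$ are chosen uniformly and independently, then $X'$ is uniformly
distributed on~$\cL_\zeta$, and the $d\ell$ elements $\omega_i(C_r)$ are
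independent and uniformly distributed on~$F$. By~\eqref{eq:miss}, the probability
that $X+X'$ is admissible is at most $q^{-d\ell m/20}\leq q^{-dm^2/60}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:estimate}]
Set $\eta=q^{-dm^2/60}$. Consider the pairs $(X,\zeta)$ such that $X$ is
admissible and the proportion of admissible maps in $X+\cL_\zeta$ is at
most~$\eta$. For fixed~$\zeta$, the maps $X$ which occur make up a proportion at
most~$\eta$ of each coset of~$\cL_\zeta$, and hence of $\Hom(A,\cY)$. On the
other hand, by Lemma~\ref{lemma:perturb} each admissible $X$ which is not
clustered occurs with a proportion at least $\theta/8$ of all~$\zeta$. So such
maps form a proportion at most $8\eta/\theta$ of $\Hom(A,\cY)$.

Adding the bound of Lemma~\ref{lemma:clustered}, and using
$\sqrt m/21\leq d\leq\sqrt m/20$, we find that the proportion of admissible maps
is at most
\[
q^{3+m/200-m^{5/2}/1260}+q^{-m^{5/2}}\leq q^{-m^{5/2}/1500}. \qedhere
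\]
\end{proof}

\begin{theorem}
\label{theorem:forms}
Let $q$ be any prime power, and suppose that $m$ and $N$
satisfy~\eqref{eq:range}. Then $W_X$ is maximal for all but a proportion at most
$q^{-N^2}$ of the maps $X\in\Hom(A,\cY)$.
\end{theorem}

\begin{proof}
If $W_X$ is not maximal, then $X$ is admissible for one of the at most $q^{N^2}$
forms~$B$. By~\eqref{eq:range} we have $m^{5/2}\geq 3125N^2$. So for each $B$ the
bound in Proposition~\ref{prop:estimate} is less than $q^{-2N^2}$.
\end{proof}

\noindent
We can now return to groups.

\begin{theorem}
\label{theorem:main}
Let $p$ be a prime, and suppose that one of the following holds:
\begin{enumerate}
\item $44n^{4/5}\leq m\leq n/2$;
\item $m=2$, either $n=5$ or $n\geq 7$, and $p\geq(n-1)^2(n-2)^2$.
\end{enumerate}
Then there is a semi-extraspecial group $G$ with $|G:G'|=p^{2n}$ and $|G'|=p^m$
which is not a proper quotient of any semi-extraspecial group. In the first case
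there are at least $p^{m^2n-4n^2}$ isoclinism classes of such groups.

Consequently, for all but finitely many pairs $(p,n)$ with $n=5$ or $n\geq 7$,
there is a semi-extraspecial $p$-group with $2n$ generators which is not a
quotient of an ultraspecial group.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma:groups} we need maximal spaces of alternating forms
over~$\F_p$, with $N=2n$. In the second case Proposition~\ref{prop:pencil}
supplies one. In the first case \eqref{eq:range} holds, and we apply
Theorem~\ref{theorem:forms}. Here $E\subseteq F$, and so
\[
\dim\cY=m(N-2m)+\tfrac12m(m-1)>mn .
\]
At least half of the $p^{m\dim\cY}$ spaces $W_X$ are maximal, which gives at
least $p^{m^2n}$ maximal spaces. Each isoclinism class accounts for at most
$p^{4n^2}$ of them.

In both cases $m<n$, so $G$ is not itself ultraspecial. If $n\geq 10^{10}$, the
first case applies to every prime with $m=\lfloor n/2\rfloor$. For each of the
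remaining values of~$n$, the second case omits only finitely many primes.
\end{proof}

\noindent
Taking $n=5$ and $p\geq 149$ gives the group of order $p^{12}$ mentioned in the
introduction. It may be taken to be a central product of the Heisenberg group
over $\F_{p^2}$ with a quotient of the Heisenberg group over~$\F_{p^3}$. So a
central product of two quotients of ultraspecial groups, with the centres
identified, need not be such a quotient.

For the other two types, recall that a partial spread of $\F_q^{2N}$ is a set of
$N$-dimensional subspaces which meet pairwise in zero. A nonsingular space $W$ of
$N\times N$ matrices gives an additive partial spread, consisting of the graphs
of its members together with $0\oplus\F_q^N$. Recall also that for odd~$q$ a
quadratic map $\F_q^N\rightarrow\F_q^m$ is perfect nonlinear when the polar forms
of its coordinates span a nonsingular space of dimension~$m$.

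\begin{corollary}
\label{coroll:spreads}
Let $q$ be any prime power, and let $m\geq 25N^{4/5}$. If $m\leq N/2$, then
$\F_q^{2N}$ has an additive partial spread with $q^m+1$ members which lies in no
larger partial spread. If $m\leq N/3$ and $q$ is odd, then there is a quadratic
perfect nonlinear map $\F_q^N\rightarrow\F_q^m$ which does not extend to a
quadratic perfect nonlinear map $\F_q^N\rightarrow\F_q^{m+1}$.
\end{corollary}

\begin{proof}
A further member of the partial spread would be the graph of a matrix $B$ with
$B-w$ invertible for all $w\in W$. So the two claims are the general and
symmetric cases of Theorem~\ref{theorem:forms}.
\end{proof}

\begin{remark}
\label{remark:small}
Some restriction on~$n$ is needed in Theorem~\ref{theorem:main}. If $n\leq 3$ and
$m<n$, then there is only one isoclinism class: this is classical for $m=1$, and
is proved in~\cite{LewisMaglione} for $m=2$. That class contains a proper
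quotient of the Heisenberg group over~$\F_{p^n}$, so the corresponding space is
not maximal.

We have not decided the cases $n=4$ and $n=6$, nor the finitely many other pairs
$(p,n)$ left out by the theorem. Nor do we decide the more specific question
in~\cite{LewisMaglione}, which concerns quotients of Heisenberg groups over the
local algebras $K[x]/(a(x)^c)$. No attempt has been made to optimize the
constants or the exponent $4/5$ in~\eqref{eq:range}.
\end{remark}

\end{document}
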